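# Rotating Bose–Einstein Condensates with many Vortices: Widths and Vortex Density of every Stable State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a rotating three-dimensional condensate in a harmonic trap, in Gross–Pitaevskii theory and without a trial wavefunction. For every energetically stable state with many vortices, ground state or not, we determine both widths up to universal factors. We prove that at fast rotation its vortex lines obey Feynman's rule, with an error proportional to the perimeter of the counting disc. The bounds are uniform from small vortex cores to the lowest Landau level, and from elongated to flat clouds. For strongly coupled ground states we obtain the asymptotically exact energy and radial width, uniformly up to the centrifugal limit. For small cores and in the lowest Landau level, we also obtain the exact aspect ratio through the crossover to two dimensions.

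Rotating condensates of sodium have been seen to hold more than a hundred vortex lines [1]. Rubidium condensates have been spun so close to the trap frequency that they flatten and enter the lowest Landau level (LLL) [2]. As the rotation increases, the cores grow to the size of the vortex spacing and the axial motion freezes. The observed arrays may also contain defects, so they need not be ground states. A theory of their size and vortex density should therefore cover both crossovers, and it should apply to local minima of the energy.

Following Ho [3], Subrahmanyam [4] estimated the two widths and the vortex density from a Gaussian trial state with a smeared vortex lattice. At fast rotation his vortex density approaches Feynman's value $2M\Omega/h$ [5]. Later variational work replaced the Gaussian by a Thomas–Fermi profile and included the core size [6,7].

The rigorous results closest to ours concern ground states in particular regimes. The vortex density is known in planar models with small cores [8], and in three dimensions at frequencies comparable to that of the first vortex [9]. Aftalion and Blanc justified the reduction to a planar LLL problem [10], whose Thomas–Fermi profile was derived by Nguyen and Rougerie [11]. The coefficient in that profile has now been identified with the triangular Abrikosov constant [12,13], using the Gaussian minorant of [14]. Crystallization and vortex density in the planar LLL regime are treated in [15].

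Here we work in three dimensions and through both crossovers. We first obtain the widths and the vortex density from stability alone, counting the actual zeros of the wavefunction. We then find the sharp constants for ground states.

We measure lengths in $a_{xy}=\sqrt{\hbar/M\omega_{xy}}$, energies in $\hbar\omega_{xy}/2$, and the rotational frequency $\Omega\in(0,1)$ in $\omega_{xy}$. Put
$$\varepsilon^2=1-\Omega^2,\qquad \lambda=\omega_z/\omega_{xy},\qquad g=8\pi Na_{sc}/a_{xy}>0 .$$
Write $X=(\mathbf x,z)$, $r=|\mathbf x|$, $\mathbf x^\perp=(-y,x)$ and $D=\nabla_{\mathbf x}-i\Omega\mathbf x^\perp$. Up to a constant, the Gross–Pitaevskii energy of a normalized $\psi$ is
$$K[\psi]=\langle\psi,H\psi\rangle+\frac g2\int|\psi|^4,\qquad H=h_{xy}+h_z+\varepsilon^2r^2, \tag{1}$$
where $h_{xy}=-D^2-2\Omega$ and $h_z=-\partial_z^2+\lambda^2z^2-\lambda$. Both are nonnegative, since
$$\langle\phi,h_{xy}\phi\rangle=\|(D_1+iD_2)\phi\|^2,\qquad \langle\phi,h_z\phi\rangle=\|(\partial_z+\lambda z)\phi\|^2 . \tag{2}$$
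For a stationary state of finite energy, $u=\sqrt g\,\psi$ satisfies
$$Hu=(\mu-|u|^2)u,\qquad \mu>0 . \tag{3}$$
By elliptic regularity, $u$ is a real-analytic Schwartz function. As in [16], we call the state *stable* if
$$Q(\phi)=\langle\phi,(H+|u|^2-\mu)\phi\rangle+2\int(\operatorname{Re}\bar u\phi)^2\ge0\quad\text{for all }\phi\perp u. \tag{4}$$
Every local minimum of $K$ is stable.

The rms widths are $R_{xy}=\langle r^2\rangle^{1/2}$ and $R_z=\langle z^2\rangle^{1/2}$. The superfluid velocity in the rotating frame is $\mathbf v=\operatorname{Im}(Du/u)$. For a given centre in the plane, let $N_v(s,z)$ be the winding number of $u$ on the horizontal circle of radius $s$ at height $z$. It counts the vortex lines through that circle, with sign and multiplicity. Feynman's rule reads $N_v\approx\Omega s^2$.

We shall use the scales
$$R_0=\frac{\sqrt\mu}{\varepsilon},\qquad Z_0=\frac{\sqrt{\mu+\lambda}}{\lambda},\qquad \kappa=\sqrt{1+\mu},\qquad\kappa_z=\sqrt{\lambda+\mu}.$$
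For $0<\eta<1$, the *bulk* $B_\eta$ is the ellipsoid $r^2/R_0^2+z^2/Z_0^2\le1-\eta$. A *cell* is a box with half-sides $2/\kappa,\,2/\kappa,\,2/\kappa_z$. Define $\bar\mu>0$ from the external parameters by
$$\bar\mu^2\sqrt{\bar\mu+\lambda}=g\lambda\varepsilon^2 .$$
The positive constants $c,C$ never depend on $g,\lambda,\Omega$ or the state, and $A\asymp B$ means $cB\le A\le CB$.

**Theorem 1.** *Every stationary state satisfies*
$$|u|^2\le C\mu . \tag{5}$$
*For each $\eta$ there is a constant $C_\eta$ such that, if $\bar\mu/\varepsilon^2\ge C_\eta$, every stable state has the following properties.*

*(a) Its chemical potential and widths obey*
$$\mu\asymp\bar\mu,\qquad R_{xy}^2\asymp\frac{\bar\mu}{1-\Omega^2},\qquad R_z^2\asymp\frac{\bar\mu+\lambda}{\lambda^2}. \tag{6}$$

*(b) On every cell centred in $B_\eta$, the mean of $|u|^2$ is at least $\mu/C_\eta$, and the mean of $|\mathbf v|$ is at most $C_\eta\kappa$.*

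*(c) Take any horizontal circle in $B_\eta$, with any centre, radius $s_0$ and height $z_0$. The integer $N_v(s,z)$ is defined for almost all $(s,z)$, and*
$$\kappa\kappa_z\int_{s_0}^{s_0+1/\kappa}\!\!\int_{z_0}^{z_0+1/\kappa_z}|N_v(s,z)-\Omega s^2|\,dz\,ds\le C_\eta(1+\kappa s_0). \tag{7}$$

The left side of (7) is an average over a window smaller than one cell. For $\Omega\ge1/2$ and $s_0\asymp R_0$, the relative error in Feynman's rule is of order at most
$$\kappa/R_0=\sqrt{1-\Omega^2+R_0^{-2}} .$$
It is small whenever the rotation is fast and the vortices are many, whatever the core size or the shape of the trap.

The proof has four parts: estimates on the Green function, the bound (5), analyticity on the scale of a cell, and a lower bound on the density that comes from stability.

We begin with the Green function. Call $D_1,D_2,\varepsilon x,\varepsilon y$ the horizontal operators, and assign them the frequency $\omega=1$. Call $\partial_z,\lambda z$ the vertical operators, with $\omega=\lambda$. For $k>0$ put $\mathcal G=(H+k^2)^{-1}$ and
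$$d(X,X')=\sqrt{1+k^2}\,|\mathbf x-\mathbf x'|+\sqrt{\lambda+k^2}\,|z-z'| .$$
We claim that, for each of these six operators $Y$,
$$\sup_X\int|\mathcal G(X,X')|e^{c\,d(X,X')}dX'\le \frac C{k^2},\qquad \|Y\mathcal G\|_{L^\infty\to L^\infty}\le \frac{C\sqrt{\omega+k^2}}{k^2}. \tag{8}$$

Mehler's formula gives the heat kernel of $h_{xy}+\varepsilon^2r^2$ as
$$W_t=\frac{e^{2\Omega t}}{2\pi\sinh2t}\exp\!\big(-\alpha_+|\mathbf x-\mathbf x'|^2-\alpha_-|\mathbf x+\mathbf x'|^2+i\gamma\,\mathbf x\cdot\mathbf x'^\perp\big),$$
$$\alpha_\pm=\frac{\cosh2t\pm\cosh2\Omega t}{4\sinh2t},\qquad\gamma=\frac{\sinh2\Omega t}{\sinh2t}\le\Omega .$$
Here $\alpha_+\asymp1+1/t$, and the prefactor is at most $C\alpha_+$. The identity $16\alpha_+\alpha_-=1-\gamma^2$ shows that both $\varepsilon$ and $\Omega-\gamma$ are at most $4\sqrt{\alpha_+\alpha_-}$. Differentiation gives
$$DW_t=\big[-2\alpha_+(\mathbf x-\mathbf x')-2\alpha_-(\mathbf x+\mathbf x')+i(\gamma\mathbf x'-\Omega\mathbf x)^\perp\big]W_t .$$
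Hence every horizontal $Y$ satisfies
$$|YW_t|\le C\sqrt{\alpha_+}\,\big(\sqrt{\alpha_+}|\mathbf x-\mathbf x'|+\sqrt{\alpha_-}|\mathbf x+\mathbf x'|\big)|W_t| .$$
The heat kernel of $h_z$ is the one-dimensional version of $W_t$, with $\Omega=0$, time $\lambda t$ and coordinate $\sqrt\lambda z$. Gaussian integration now gives
$$\|Ye^{-tH}\|_{L^\infty\to L^\infty}\le C\sqrt{\omega+1/t},\qquad \int|e^{-tH}(X,X')|e^{cd}dX'\le Ce^{Cc^2(1+k^2t)} .$$
Multiplying by $e^{-k^2t}$ and integrating over $t$, with $c$ small, proves (8).

We next prove (5). The maximum principle gives only $|u|^2\le\mu+2\Omega+\lambda$, which is too weak when $\mu$ is small. A sharp bound of this kind for planar superconductors was found by Fournais and Helffer [17]. We give a direct argument that is uniform in the trap.

Let $m=\max|u|^2$ be attained at $X_0$. We may suppose $m\ge\mu$. Take $k^2=2m$ and $q=(|u|^2-\mu)/k^2$, so that $|q|\le1/2$. Equation (3) becomes
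$$u=\mathcal GF,\qquad F=k^2(1-q)u .$$
By (8), $|Yu|\le C\sqrt{(\omega+k^2)m}$. Since $|\nabla_{\mathbf x}|u||\le|Du|$, it follows that $|u|^2\ge m/2$ wherever $d(X,X_0)\le c$.

Let $w=e^{-\delta d(\cdot,X_0)}$ with $\delta$ small. Symmetrizing the kernel gives
$$\operatorname{Re}\langle w^2F,u\rangle=\langle wF,\mathcal GwF\rangle+\frac12\iint\big(w(X)-w(X')\big)^2\,\bar F(X)\mathcal G(X,X')F(X').$$
The first term is at most $k^{-2}\|wF\|^2$. In the second we use
$$(w(X)-w(X'))^2\le\delta^2d^2e^{\delta d}\,w(X)w(X'),\qquad d=d(X,X').$$
Schur's test and (8) then bound it by $C\delta^2k^{-2}\|wF\|^2$. Inserting $F$, we obtain
$$\int w^2|u|^2q(1-q)\le C\delta^2\int w^2|u|^2 .$$
Now $k^2q(1-q)\ge\frac12|u|^2-\frac32\mu$, so $\int w^2|u|^4\le C(\mu+\delta^2m)\int w^2|u|^2$. Put $V=(1+k^2)^{-1}(\lambda+k^2)^{-1/2}$. The Cauchy–Schwarz inequality gives
$$cm^2V\le\int w^2|u|^4\le C(\mu+\delta^2m)^2\int w^2\le C(\mu+\delta^2m)^2\delta^{-3}V .$$
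Thus $m\le C\delta^{-3/2}\mu+C\delta^{1/2}m$. A small fixed $\delta$ yields (5).

We now show that $u$ is analytic on the scale of a cell. Fix one of the two families of operators and take $k^2=\omega+\mu$, so that $k$ is $\kappa$ or $\kappa_z$. Let $b_n$ be the maximum of
$$\frac{\|Tu\|_\infty}{n!\,k^n\sqrt\mu}$$
over all products $T$ of $n$ operators of that family. By (3),
$$YTu=Y\mathcal G\big\{T[(k^2+\mu-|u|^2)u]+[H,T]u\big\}.$$
Each commutator $[H,Y]$ is a linear combination of operators of the same family, with coefficients $O(\omega)$. The derivatives obey Leibniz' rule on products $f_1\bar f_2f_3$, with the covariant derivative acting on each $f_i$. A multiplication operator can be placed on $f_1$. Therefore (8) gives
$$b_{n+1}\le Cb_n+C\sum_{n_1+n_2+n_3=n}b_{n_1}b_{n_2}b_{n_3},$$
and $b_0\le C$ by (5). Since $\sum\prod_i(n_i+1)^{-2}\le C(n+1)^{-2}$, induction gives $b_n\le C^{n+1}(n+1)^{-2}$ with a larger $C$.

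On lines parallel to the $x$, $y$ and $z$ axes, consider respectively $e^{i\Omega xy}u$, $e^{-i\Omega xy}u$ and $u$. Up to a phase, their $n$th derivatives are $D_1^nu$, $D_2^nu$ and $\partial_z^nu$. In the variables $\kappa x$, $\kappa y$ and $\kappa_zz$, they therefore extend holomorphically to a strip of universal width, where they are bounded by $C_1\sqrt\mu$. Put
$$\Lambda(X)=\ln\big(C_1\sqrt\mu/|u(X)|\big)\ge0 .$$

Analyticity controls the phase through Jensen's formula, as in the study of nodal sets [18]. Let $f$ be holomorphic in a fixed strip about the real axis, with $|f|\le1$ and $\Lambda_0=-\ln|f(0)|<\infty$. Then for each $A>0$,
$$\Big(\int_{-A}^A\ln^2|f|\,dt\Big)^{1/2}+\int_{-A}^A\Big|\operatorname{Im}\frac{f'}f\Big|\,dt\le C_A\Lambda_0 . \tag{9}$$
To see this, map the strip conformally onto the unit disc, sending $0$ to $0$ and $[-A,A]$ to $[-\rho,\rho]$. Fix $\rho<\rho_1<1$. By Jensen's formula, $f$ has at most $C_A\Lambda_0$ zeros in the disc of radius $\rho_1$.

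In that disc write $f=Be^{h}$, where $B$ is the Blaschke product of these zeros. Then $\operatorname{Re}h\le0$ and $-\operatorname{Re}h(0)\le\Lambda_0$. Harnack's inequality and the gradient estimate for harmonic functions give $|\operatorname{Re}h|+|h'|\le C_A\Lambda_0$ on $[-\rho,\rho]$. Each factor of $B$ is a Möbius map. Its argument varies by at most $2\pi$ on this segment, and the logarithm of its modulus is bounded in $L^2$ there. This proves (9).

Stability enters through the sum $Q(\phi)+Q(i\phi)$, which gives
$$2\int|u|^2|\phi|^2\ge\mu-\langle\phi,H\phi\rangle\qquad(\phi\perp u,\ \|\phi\|=1). \tag{10}$$
Let $(\mathbf a,z_0)\in B_\eta$, put $\theta=\eta/12$, and assume for the moment that $R_0^2\ge4/\theta^3$. We test (10) with
$$\phi=(c_0+c_1\zeta)\exp\!\Big(i\Omega\,\mathbf a^\perp\!\cdot\mathbf x-\frac\sigma2|\zeta|^2-\frac{\sigma_z}2(z-z_1)^2\Big).$$
Here $\zeta$ is $\mathbf x-\mathbf a$ written as a complex number, and
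$$\sigma=\Omega+\theta\mu,\qquad \sigma_z=\lambda+\theta\mu,\qquad z_1=z_0\sqrt{\mu/(\mu+\lambda)} .$$
The coefficients $c_0,c_1$ are chosen to make $\phi$ normalized and orthogonal to $u$.

We have $\sigma_z\ge\theta\kappa_z^2$ and $|z_1-z_0|\le1/\kappa_z$. Also $\sigma\ge\theta\kappa^2/2$, because either $\Omega\ge1/2$ or $\mu=\varepsilon^2R_0^2\ge1$. Using (2) and $\langle|\zeta|^2\rangle_\phi\le2/\sigma$, we find
$$\langle h_{xy}\rangle_\phi\le2\theta\mu,\qquad \langle h_z\rangle_\phi\le\mu\Big(\frac{z_0^2}{Z_0^2}+\frac\theta2\Big),\qquad \varepsilon^2\langle r^2\rangle_\phi\le\mu\Big(\frac{|\mathbf a|}{R_0}+\theta\Big)^2 .$$
Their sum is at most $(1-\eta/2)\mu$, so (10) gives $\int|u|^2|\phi|^2\ge\eta\mu/4$.

By (5) and the Gaussian decay of $\phi$, the region more than $C_\eta$ cells away from $(\mathbf a,z_0)$ contributes at most $\eta\mu/8$ to this integral. Within that distance there is therefore a point $X_1$ with $|u(X_1)|^2\ge\eta\mu/8$, and hence $\Lambda(X_1)\le C_\eta$.

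Apply the first bound in (9) along the $x$ line through $X_1$. Apply it next along the $y$ lines through the points of that line, and then along the $z$ lines through the resulting plane. This gives
$$\text{mean of }\Lambda^2\le C_\eta\quad\text{on every cell centred in }B_\eta . \tag{11}$$
Jensen's inequality then gives the lower bound on the density in (b).

By the second bound in (9), the integral of $|v_1|$ along an $x$ segment crossing the cell is at most $C\Lambda(X)$, for every $X$ on the segment. The same holds for $v_2$ on $y$ segments. Averaging over $X$ and using (11) gives the velocity bound in (b).

The widths follow from these estimates. Pairing (3) with $u$ gives $R_{xy}\le R_0$ and $R_z\le Z_0$. At least half the mass lies in $r\le2R_{xy}$, $|z|\le2R_z$. So (5) gives, for every stationary state,
$$g\le C\mu R_{xy}^2R_z\le C\mu R_0^2Z_0=\frac{C\mu^2\sqrt{\mu+\lambda}}{\lambda\varepsilon^2}. \tag{12}$$
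Thus $\mu\ge c\bar\mu$, and the hypothesis of the theorem implies our provisional assumption on $R_0$. Conversely, integrating the density bound in (b) over the cell centres in $B_{1/2}$ gives $g\ge c\mu R_0^2Z_0$. All terms in (12) are therefore comparable, which proves (6).

To count vortices we must exclude nodal surfaces. A two-dimensional real-analytic subset of $\mathbb R^3$ carries a nonzero fundamental class modulo 2 [19], and so disconnects $\mathbb R^3$ by Alexander duality.

Suppose that $U$ is one of several components of $\{u\neq0\}$. Put $\phi=iu(1_U-t)$, with the real constant $t$ chosen so that $\phi\perp u$. Testing (3) with $u1_U$ and with $u$ shows that $Q(\phi)=0$. By stability, $\phi$ minimizes $Q$ on $u^\perp$, so $(H+|u|^2-\mu)\phi$ is a multiple of $u$. Pairing with $u$ shows that the multiple is zero. Then $u1_U$ solves a linear elliptic equation with analytic coefficients and vanishes on an open set, which is impossible.

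The zero set thus has dimension at most one, and almost every circle with a given centre avoids it. On such a circle,
$$N_v(s,z)-\Omega s^2=\frac1{2\pi}\oint\mathbf v\cdot d\mathbf l . \tag{13}$$
The circles in (7) fill a ring that is covered by $C(1+\kappa s_0)$ cells centred in $B_\eta$. Integrating the absolute value of (13) and using (b) gives (7). Theorem 1 is proved.

Let us now turn to ground states, for which the constants in (6) can be found. Define
$$\Phi_\nu[u]=\int\nu|u|^2-\langle u,(h_{xy}+h_z)u\rangle-\frac12\int|u|^4 .$$
For constant $\nu$, let $l^2P_l(\nu)$ be its supremum over functions supported in a vertical column with a square base of side $l$. The pressure of the homogeneous rotating layer is $P=\sup_lP_l$. Its one-dimensional counterpart is
$$p(\nu)=\sup_{\chi(z)}\Big\{\nu\|\chi\|^2-\langle\chi,h_z\chi\rangle-\frac12\int|\chi|^4dz\Big\}.$$
Define $\mu_*$ and $S$ by
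$$\pi P(\mu_*)=g\varepsilon^2,\qquad S=\frac1{P(\mu_*)}\int_0^{\mu_*}P(\nu)\,d\nu . \tag{14}$$

For the LLL limit we use the following result ([12], Theorem 8.1; see also [13], Theorem 4.1), which rests on [14]. On a torus with an integer number of flux quanta, every LLL function $f$ satisfies
$$\overline{|f|^4}\ge\beta_A\Big(\overline{|f|^2}\Big)^2,\qquad\beta_A=1.1595\ldots, \tag{15}$$
where the bar denotes the spatial mean and $\beta_A$ is the value attained by the triangular lattice.

**Theorem 2.** *Consider any sequence of ground states with $\min(g\lambda,g\sqrt\lambda)\to\infty$. The parameters $\Omega\in(0,1)$ and $\lambda$ may otherwise vary freely. Write $\sim$ for a ratio tending to one, and $E=\min K$.*

*(a) The energy, chemical potential and radial width satisfy*
$$E\sim\mu_*-S,\qquad \mu\sim\mu_*,\qquad R_{xy}^2\sim\frac S{1-\Omega^2}. \tag{16}$$

*(b) If $\mu_*/\Omega\to\infty$ (small cores), put $b=1$. If $\mu_*/\Omega\to0$ (LLL), put $b=\beta_A$. In either case (16) holds with $P$ replaced by $p/b$ in (14), and*
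$$R_z^2\sim\frac{\lambda+\mu_*-\frac52S}{2\lambda^2}. \tag{17}$$

*(c) If $\Omega$ stays bounded away from zero, the mean of $|N_v(s,z)-\Omega s^2|$ over all coaxial circles in $B_\eta$ is $o(R_0^2)$.*

We first record some properties of the pressures. Dropping $h_{xy}$ gives $P\le p$. A product of $\chi(z)$ with the triangular LLL state, cut off slowly over a large square, gives $P\ge p/\beta_A$.

By scaling, $p(\nu)$ is $\lambda^{3/2}$ times a function of $\nu/\lambda$. Its standard weak-coupling and Thomas–Fermi limits are
$$p\sim\nu^2\sqrt{\frac\pi{2\lambda}}\quad(\nu/\lambda\to0),\qquad p\sim\frac{8\nu^{5/2}}{15\lambda}\quad(\nu/\lambda\to\infty). \tag{18}$$
Hence $P(\nu)\asymp\nu^2\sqrt{\nu+\lambda}/\lambda$ for $\nu>0$, while $P=0$ for $\nu\le0$. Since $P$ is convex,
$$(1+\theta)P(\nu)\le P((1+\theta)\nu)\le(1+C\theta)P(\nu)\qquad(0\le\theta\le1), \tag{19}$$
and the same holds for $p$. It follows that $c\mu_*\le S\le\mu_*/2$. Also
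$$\mu_*\asymp\bar\mu\asymp\min\{(g\lambda\varepsilon^2)^{2/5},\,(g\sqrt\lambda\,\varepsilon^2)^{1/2}\}.$$
So $\mu_*/\varepsilon\to\infty$, and Theorem 1 applies.

Next we justify the local density approximation, in the spirit of [11,20]. Until (17) is proved, we treat $\varepsilon$ as independent of $\Omega$. The bound (5) is unaffected, since it is invariant under a rescaling of lengths.

Fix a small $\theta>0$. Choose a smooth real $j$, supported in the centred unit square, with $\int j^2=1$ and $\int j^4=1+\theta$. Put $u_{\mathbf a}=(1+\theta)^{-1/2}j((\mathbf x-\mathbf a)/l)\,u$. Expanding the gradients gives, for any $\nu(\mathbf x)$,
$$\Phi_\nu[u]=\frac{1+\theta}{l^2}\int\Phi_{\nu+\|\nabla j\|^2/l^2}[u_{\mathbf a}]\,d\mathbf a . \tag{20}$$
Tiling with magnetic translates shows that $P_{nL}\ge P_L$ for integers $n$. Applying (20) in an arbitrarily large column therefore gives
$$P(\nu)\le(1+\theta)P_l(\nu+C_\theta/l^2). \tag{21}$$

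Let $\Gamma(\mu)=\sup_u\Phi_{\mu-\varepsilon^2r^2}[u]$, and take $l\asymp\varepsilon^{-1/2}$. If $\mathbf x$ and $\mathbf a$ lie in one square of side $l$, then
$$\big|\varepsilon^2r^2-\varepsilon^2|\mathbf a|^2\big|\le\theta\varepsilon^2|\mathbf a|^2+C_\theta\varepsilon .$$
We bound $\Gamma$ from above by (20), and from below by filling disjoint columns and using (21). The two bounds are
$$(1\pm C\theta)\frac\pi{\varepsilon^2}\int_0^{\mu\pm C_\theta\varepsilon}P .$$
With (19), this proves, uniformly in $\Omega$ and $\lambda$,
$$\Gamma(\mu)\sim\frac\pi{\varepsilon^2}\int_0^\mu P\qquad(\mu/\varepsilon\to\infty). \tag{22}$$

We now fix the particle number. The supremum $\Gamma(\mu_*)$ is attained, because the trap confines. The mass $g'$ of a maximizer is a subgradient of the convex function $\Gamma$. Comparing (22) at $\mu_*$ and $(1\pm\theta)\mu_*$, and then letting $\theta\to0$, gives $g'\sim g$.

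The normalized maximizer is a ground state for the coupling $g'$, with energy $\mu_*-\Gamma(\mu_*)/g'$. Both terms of (1) are nonnegative, so $E(g)/E(g')$ lies between $1$ and $g/g'$. Hence $E\sim e$, where $e=\mu_*-S$.

The quantity $e$ depends on $g$ and $\varepsilon$ only through $\tau=g\varepsilon^2$, and (14) gives $\tau\,\partial_\tau e=S$. By (19), $S$ changes by a relative amount $O(\theta)$ when $\tau$ is multiplied by $1\pm\theta$. The variational principle gives
$$\frac{E((1+\theta)\varepsilon^2)-E(\varepsilon^2)}\theta\le\varepsilon^2R_{xy}^2\le\frac{E(\varepsilon^2)-E((1-\theta)\varepsilon^2)}\theta .$$
Passing to the limit and then letting $\theta\to0$, we get $\varepsilon^2R_{xy}^2\sim S$. Varying $g$ instead gives $\frac g2\int|\psi|^4\sim S$. Therefore $\mu=E+\frac g2\int|\psi|^4\sim\mu_*$, which proves (a).

For (b), we show that (22) holds with $p/b$ in place of $P$. For small cores, the trial state $\chi(z)j(\sqrt\Omega\,\mathbf x)$ gives $P(\nu)\ge p(\nu-C_\theta\Omega)/(1+\theta)$. Together with $P\le p$, this suffices.

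In the LLL limit only the upper bound remains. Since $\Omega/\varepsilon\to\infty$, we can choose $l\asymp\varepsilon^{-1/2}$ with $\Omega l^2/\pi$ an integer. Apply (20) to a maximizer of $\Gamma(\mu)$. Each horizontal slice $f$ of $u_{\mathbf a}$ extends to a magnetic torus of side $l$, and $|f|^2\le C_\theta\mu$ by (5). Put
$$n=\overline{|f|^2},\qquad \mathcal T=\overline{|(D_1+iD_2)f|^2}.$$
The LLL projector $\Pi$ acts on the extension of $f$ by a kernel of modulus $(\Omega/\pi)e^{-\Omega|\mathbf x-\mathbf x'|^2/2}$, so its norm on $L^\infty$ is at most 2. The Landau gap is $4\Omega$. Hence
$$\overline{|f-\Pi f|^2}\le\frac{\mathcal T}{4\Omega},\qquad\overline{|f-\Pi f|^4}\le C_\theta\frac\mu\Omega\mathcal T .$$
Applying (15) to $\Pi f$, we find for small $\mu/\Omega$
$$\beta_An^2\le(1+\theta)\overline{|f|^4}+C_\theta\frac\mu\Omega\mathcal T\le(1+\theta)\Big(\overline{|f|^4}+2\mathcal T\Big).$$
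The function $\chi(z)=\sqrt{n(z)}$ satisfies $\chi'^2\le\overline{|\partial_zu_{\mathbf a}|^2}$. Thus $\Phi_\nu[u_{\mathbf a}]\le(1+\theta)l^2p(\nu)/\beta_A$ for constant $\nu$. Inserting this in (20) gives the required upper bound.

The proof of (a) now applies to $p/b$. By scaling, $e$ is then $\lambda$ times a function of $\tau\lambda^{-3/2}$, so $\lambda\,\partial_\lambda e=e-\frac32S$. The function $E+\lambda$ is concave in $\lambda^2$, with supergradient $R_z^2$. The same difference quotients give
$$2\lambda^2R_z^2=\lambda+e-\tfrac32S+o(\lambda+\mu_*).$$
By (6) the left side is comparable to $\lambda+\mu_*$, and (17) follows.

For (c), by (13), it suffices to show that the mean of $|\mathbf v|$ over $B_\eta$ is $o(R_0)$. We may argue along subsequences. If $\varepsilon\to0$, then $\kappa/R_0\to0$ and Theorem 1(b) applies.

If $\varepsilon$ stays bounded below, then $\mu\to\infty$, $b=1$ and $\kappa=O(R_0)$. The definition of $p$, used at each $\mathbf x$, gives $K-\langle h_{xy}\rangle\ge e$, with $e$ computed from $p$. Hence $\langle h_{xy}\rangle=o(\mu)$, and $\|Du\|^2=o(\mu^2R_0^2Z_0)$.

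For $X\in B_{\eta/2}$, let $\Delta(X)$ and $J(X)$ be the integrals of $|D_1u|$ and $|v_1|$ along the $x$ segment of length $1/\kappa$ starting at $X$. With respect to normalized volume, $\Delta/\sqrt\mu\to0$ in $L^2$, and $\Lambda$ is bounded in $L^2$ by (11). So $\Delta/|u|\to0$ in measure.

Wherever $\Delta\le|u|/2$ we have $J\le2\Delta/|u|$, so $J\to0$ in measure as well. Since $J\le C\Lambda$ by (9), $J$ is uniformly integrable, and its mean tends to zero. The mean of $|v_1|$ over $B_\eta$ is therefore $o(\kappa)$, and likewise for $v_2$. This completes the proof of Theorem 2.

Inserting (18) in (14), (16) and (17) gives the entries of Table 1.

*Table 1: Asymptotically exact properties of the ground state. Here $G=Na_{sc}/(a_z\sqrt{2\pi})$ is the interaction parameter of [4], with $a_z=a_{xy}/\sqrt\lambda$. The factor $b$ is 1 for small cores and $\beta_A$ in the LLL.*

| | $\mu\gg\lambda$ (three-dimensional) | $\mu\ll\lambda$ (two-dimensional) |
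|---|---|---|
| $\mu$ | $\big[15\sqrt{2\pi\lambda}\,bG(1-\Omega^2)\big]^{2/5}$ | $4\sqrt{bG(1-\Omega^2)}$ |
| $E$ | $5\mu/7$ | $2\mu/3$ |
| $R_{xy}^2$ | $2\mu/[7(1-\Omega^2)]$ | $\mu/[3(1-\Omega^2)]$ |
| $R_z^2$ | $\mu/(7\lambda^2)$ | $1/(2\lambda)$ |
| $R_z^2/R_{xy}^2$ | $(1-\Omega^2)/(2\lambda^2)$ | $3\sqrt{1-\Omega^2}/(8\lambda\sqrt{bG})$ |

These limiting formulas are the ones expected from the variational theories [6,7]. Here they are proved for the three-dimensional functional. With $b=\beta_A$, the energy in the last column agrees with the planar result of [12].

In the three-dimensional regime, the Gaussian estimate of [4] is $R_{xy}^2=(2G)^{2/5}\lambda^{1/5}(1-\Omega^2)^{-3/5}$. Theorem 1 shows that its exponents hold for every stable state. For the ground state, both squared widths of [4] must be multiplied by
$$\tfrac27\big(15\sqrt{\pi/2}\;b\big)^{2/5}\approx0.924\,b^{2/5}.$$

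Some limits of these results should be noted. The constants in Theorem 1 are universal, but we have not evaluated them. The vortex count is signed, and we make no claim about the arrangement of the lines or the frequency at which the first one appears. When $\mu_*\asymp\Omega$, the radial width is given exactly in terms of $P$, which lies between $p/\beta_A$ and $p$, while the axial width is determined only up to a factor. The recent inequality (15) is needed only for the case $b=\beta_A$. All statements concern Gross–Pitaevskii theory, which presumes many more atoms than vortices.

In conclusion, stability alone fixes the size of a rapidly rotating condensate up to universal factors, and it forces the vortex lines to have Feynman's density throughout the bulk. This holds for every core size and every axial confinement. For ground states, the variational widths of [4] are replaced by the asymptotically exact expressions (16) and (17).

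[1] J. R. Abo-Shaeer, C. Raman, J. M. Vogels and W. Ketterle, Science **292**, 476 (2001).

[2] V. Schweikhard et al., Phys. Rev. Lett. **92**, 040404 (2004).

[3] T.-L. Ho, Phys. Rev. Lett. **87**, 060403 (2001).

[4] V. Subrahmanyam, *Rotating Bose-Einstein Condensates with a large number of Vortices*, arXiv preprint (July 2002).

[5] R. P. Feynman, Prog. Low Temp. Phys. **1**, 17 (1955).

[6] U. R. Fischer and G. Baym, Phys. Rev. Lett. **90**, 140402 (2003); G. Baym and C. J. Pethick, Phys. Rev. A **69**, 043619 (2004).

[7] G. Watanabe, G. Baym and C. J. Pethick, Phys. Rev. Lett. **93**, 190401 (2004); N. R. Cooper, S. Komineas and N. Read, Phys. Rev. A **70**, 033604 (2004); A. Aftalion, X. Blanc and J. Dalibard, Phys. Rev. A **71**, 023611 (2005).

[8] M. Correggi and J. Yngvason, J. Phys. A **41**, 445002 (2008).

[9] S. Baldo, R. L. Jerrard, G. Orlandi and H. M. Soner, Commun. Math. Phys. **318**, 131 (2013).

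[10] A. Aftalion and X. Blanc, Ann. Inst. H. Poincaré C **25**, 339 (2008).

[11] D.-T. Nguyen and N. Rougerie, arXiv:2201.04418.

[12] G. Di Fratta and V. V. Slastikov, arXiv:2611.17543.

[13] Q. Cheng, arXiv:2612.12459.

[14] OpenAI, *An atomic certificate for triangular-lattice universal optimality*, preprint (2026).

[15] *Vortex crystallization in rapidly rotating Bose-Einstein condensates: I. Single-crystal selection and bulk vortex density*, arXiv:2612.25476.

[16] R. Seiringer, Commun. Math. Phys. **229**, 491 (2002).

[17] S. Fournais and B. Helffer, J. Eur. Math. Soc. **12**, 461 (2010).

[18] H. Donnelly and C. Fefferman, Invent. Math. **93**, 161 (1988).

[19] A. Borel and A. Haefliger, Bull. Soc. Math. France **89**, 461 (1961).

[20] E. Sandier and S. Serfaty, SIAM J. Math. Anal. **34**, 939 (2003).
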